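\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\pp}{\mathbf p}
\newcommand{\bt}{\mathbf t}
\newcommand{\II}{\mathrm{II}}
\newcommand{\sH}{\mathsf H}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sI}{\mathsf I}
\newcommand{\sP}{\mathsf P}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stationary Surfaces in the Hyperbolic Space]
{Boundary Regularity of Stationary Surfaces\\ in the Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

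\begin{abstract}
Complete minimal surfaces in the hyperbolic space are known to be regular at infinity under additional hypotheses, such as being graphs or minimizing area with boundary multiplicity one. We consider arbitrary stationary integral $2$-varifolds, in any codimension, whose supports are asymptotic to a $C^{1,1}$ curve. We prove that the multiplicity at infinity is finite and that, away from a closed countable subset of the curve, the varifold is a finite sum of disjoint minimal graphs up to the boundary. We also prove strong unique continuation from every point at infinity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

By the work of Anderson \cite{An1}, \cite{An2}, a closed oriented submanifold at the infinity of the hyperbolic space bounds a complete area-minimizing current. Regularity at infinity is established in two steps. The first step is to show that the current is a graph near infinity. This was done by Hardt and Lin \cite{HL} for hypersurfaces, by Lin \cite{Lin2} for flat chains modulo $2$, and by Jiang and Xie \cite{JX1}, \cite{JX2} for currents of higher codimension with boundary multiplicity one. The second step is to study the degenerate equation of the graph. Lin \cite{Lin1} and Tonegawa \cite{To} obtained smoothness up to the boundary in even dimensions, and Han and Jiang \cite{HJ} described the logarithmic terms which appear in odd dimensions. See \cite{JX1}, \cite{MK} for higher codimension.

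The second step uses only the equation. The first has required further information, such as a minimizing property, curvature estimates coming from stability, or multiplicity one, which allows the use of Allard's theorem \cite{Al}. For a general complete minimal surface, regularity at infinity is usually a hypothesis, as in the theory of renormalized area \cite{AM}, \cite{GW}. Such a surface may have many sheets along one boundary curve. The sheets are asymptotic to each other, and a priori they could be joined by small necks accumulating at every point of the curve.

In this paper, we carry out the first step for two-dimensional surfaces with no hypothesis beyond stationarity. We write
$$\mathbb H^{2+k}=\{(x,t,u)\in\R\times\R\times\R^k:\,t>0\},\qquad g=t^{-2}(dx^2+dt^2+|du|^2).$$
Let $U\subset\R^{2+k}$ be open and let $\Gamma$ be a relatively closed embedded $C^{1,1}$ curve in $U\cap\{t=0\}$, without endpoints. We consider stationary integral $2$-varifolds $V$ in $U\cap\mathbb H^{2+k}$ such that
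\begin{equation}\label{eq-bdry}
\overline{\spt V}\cap U\cap\{t=0\}\subset\Gamma.
\end{equation}
Properly immersed minimal surfaces, possibly branched or nonorientable, are examples. So are area-minimizing currents and flat chains of any boundary multiplicity.

Fix a point of $\Gamma$. After a rigid motion, it is the origin and $\Gamma$ is locally given by $u=\varphi(x)$, with $\varphi'(0)=0$. Set $z=(x,t)$ and $G_r=\{|z|<r,\,t>0\}$. By a \emph{minimal graph} we mean the graph $u=w(z)$ of a solution $w\in C^{1,1}(\bar G_r)\cap C^\infty(G_r)$ of
\begin{equation}\label{eq-graph}
\mathcal M(w)\equiv\gamma^{ij}w_{ij}-\frac{2w_t}{t}=0\quad\text{in }G_r,\qquad w(\cdot,0)=\varphi,
\end{equation}
where $\gamma_{ij}=\delta_{ij}+w_i\cdot w_j$. The point is \emph{regular} if, in a neighborhood of it, $V$ is a finite sum of minimal graphs with positive integer multiplicities, and these graphs are disjoint in $\{t>0\}$. Otherwise it is \emph{singular}.

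\begin{theorem}\label{thrm-Main}
Let $\Gamma$ be connected and of class $C^{1,1}$, and let $V$ be a stationary integral $2$-varifold satisfying \eqref{eq-bdry}. Then, there is an integer $Q\ge0$ such that the dilations of $V$ about any point of $\Gamma$ converge to a vertical half-plane with multiplicity $Q$. The singular points form a closed countable subset of $\Gamma$. This set is empty if $Q\le1$, and its $(Q-1)$-st derived set is empty if $Q\ge2$.
\end{theorem}

We call $Q$ the \emph{multiplicity} of $V$. No bound on the area or on the topology is assumed. Singular points do occur for $Q\ge2$; see Remark \ref{remark-example}. Our second result holds at all points of $\Gamma$, singular or not. Here $\dist$ is the hyperbolic distance.

\begin{theorem}\label{thrm-UC}
In Theorem \ref{thrm-Main}, assume $Q\ge1$ and $0\in\Gamma$. Then, there is a minimal graph $\Sigma_*$ such that $\dist(\cdot,\Sigma_*)\le Ct^2$ on $\spt V$ near $0$. Moreover, either $V$ is $Q$ times a minimal graph near $0$, or there is an integer $N\ge2$ such that, for every minimal graph $\Sigma$,
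\begin{equation}\label{eq-order}
\sup\{\dist(X,\Sigma):\,X\in\spt V,\ |X|<r\}\ge r^{N+o(1)}\quad\text{as }r\to0.
\end{equation}
In the latter case, equality holds in \eqref{eq-order} for suitable minimal graphs $\Sigma=\Sigma(r)$ over $G_{2r}$.
\end{theorem}

The hyperbolic distance $t^2$ corresponds to the Euclidean distance $t^3$. This is the order of the first nonlocal term in the expansion of \cite{HJ}. For $k=1$ and smooth $\varphi$, every solution of \eqref{eq-graph} is smooth up to $\{t=0\}$, by \cite{Lin1}, \cite{To}; see also \cite{HJ}. Hence, Theorem \ref{thrm-Main} has the following consequence.

\begin{cor}\label{cor-embedded}
Let $S$ be a properly embedded minimal surface in $\mathbb H^3$ whose asymptotic boundary lies in a finite union of disjoint smooth Jordan curves. Then, near each point of these curves outside a compact countable set, $S$ is a finite union of disjoint graphs which are smooth up to infinity. In particular, the handles of $S$ can accumulate at only countably many points.
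\end{cor}

We now compare with known results for similar problems. At a finite boundary of higher multiplicity, De Lellis, Nardulli, and Steinbr\"uchel \cite{DNS} proved a regularity theorem for two-dimensional currents which minimize area. In the interior, the recent preprints \cite{OA1}, \cite{OA2} show that a stationary integral varifold in the Euclidean space is regular outside a set of codimension one. Topology can still accumulate at an interior point in a smooth metric \cite{DHLS}. The problem at infinity has an additional difficulty. At an interior point, sheets of different heights are separated by passing to a small ball. At infinity, all sheets meet along $\Gamma$, so the necks between them must be excluded by a balancing argument.

Our balancing argument is a Morrey estimate for the height divided by $t^2$, given in Lemma \ref{lemma-Morrey}. It shows that the nonlocal coefficient exists as a multivalued function. It also shows that, where this function takes several values, too little energy is left to form a neck. A frequency function at infinity then shows that the remaining points are isolated.

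Both arguments require a one-sided comparison of the mass excess with the tilt. An inequality of this type was introduced in \cite{OA1}, in the Euclidean space of any dimension. It was proved there by means of a potential and an induction on the multiplicity, and was combined with fitted minimal graphs and a frequency function. Our proof of the hyperbolic version shares these two devices, but it is much shorter because the dimension is two. We use no result of \cite{OA1}, \cite{OA2}. The doubling argument in Lemma \ref{lemma-mult} is due to Colding and Minicozzi \cite{CM} and was adapted to the hyperbolic space in \cite{JX2}. Lemmas \ref{lemma-count} and \ref{lemma-height} are variants of results in \cite{BDD}. Center manifolds and the frequency function are due to Almgren \cite{Alm}, and our fitting procedure is related to that of \cite{BDF}. From the theory of varifolds, we need only the monotonicity formula, the mean value inequality, the constancy theorem, and the compactness theorem for integral varifolds \cite{Al}, \cite{Si}.

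We do not settle the higher-dimensional case, and we do not know whether the singular set is always discrete.

The paper is organized as follows. In Section \ref{sec-Setup}, we derive the first variation identities and prove that the multiplicity is finite. In Section \ref{sec-Signed}, we compare the mass excess with the tilt. In Section \ref{sec-Separation}, we separate sheets with different nonlocal coefficients. In Section \ref{sec-Frequency}, we prove the unique continuation. In Section \ref{sec-Regularity}, we prove Theorem \ref{thrm-Main}.

\section{The Setup}\label{sec-Setup}

In this section, we express $V$ in normal coordinates over a minimal graph. Constants $C,c>0$ depend only on $k$ and, once it is defined, on $Q$. We fix a small $\epsilon_1>0$ and then $\epsilon_0\ll\epsilon_1$. We write $\nabla$ for hyperbolic covariant derivatives, $D$ for coordinate derivatives, $\mu$ for the weight measure of $V$, and $G_r(x_0)=(x_0,0)+G_r$.

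After a dilation, $U$ contains the ball of radius $3/\epsilon_0$ about the origin, and in this ball $\Gamma$ is the graph of a function with $\|\varphi\|_{C^{1,1}(\R)}\le\epsilon_0^2$. Suppose that a closed Euclidean ball of radius $R$, centered at $X_0\in\{t=0\}$, lies in $U\setminus\Gamma$. The function $f=(R^2-|X-X_0|^2)/t$ satisfies $\nabla^2f=fg$, and $f_+$ has compact support in $\spt V$. Testing with $f_+\nabla f$ shows that $\spt V$ misses the open ball. By using balls of radius $1/\epsilon_0$ tangent to $\Gamma$, we get
\begin{equation}\label{eq-barrier}
|u-\varphi(x)|\le C\epsilon_0t^2\quad\text{on }\spt V\cap\{|X|<10\}.
\end{equation}

Let $\tilde\varphi(\cdot,t)$ be the mollification of $\varphi$ at scale $t$ by an even kernel. Denote by $|\cdot|_{l}$ the supremum of the $C^{l,1/2}$-norms over unit discs of the hyperbolic half-plane, and set $\|v\|=|t^{-2}v|_4$. A \emph{reference surface} $\Sigma$ is the graph over $\{0<t<4\}$ of a map $w$ with $\|w-\tilde\varphi\|\le\epsilon_1$. We use $z$ as a coordinate on $\Sigma$. The induced metric is $t^{-2}\gamma$ and, if $\II$ is the hyperbolic second fundamental form,
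\begin{equation}\label{eq-ref}
|Dw|+|D^2w|\le C\epsilon_1,\qquad |w_t|+|\II|+|\nabla\II|\le C\epsilon_1t.
\end{equation}

\begin{lemma}\label{lemma-correct}
Assume $\|w-\tilde\varphi\|\le\epsilon_1$ and $|f|_2\le\epsilon_1$. Then, there is $v$ with $\|v\|\le C|f|_2$ and $\mathcal M(w+v)=\mathcal M(w)+f$ in $\{t<2\}$.
\end{lemma}

\begin{proof}
The operator $\mathcal L_0=\partial_x^2+\partial_t^2-2t^{-1}\partial_t$ satisfies $\mathcal L_0t^2=-2$. Solve the Dirichlet problem on an exhaustion of the half-plane, with multiples of $t^2$ as barriers. By the scaled Schauder estimates, this gives a linear right inverse $\mathcal R$ of $\mathcal L_0$ with $\|\mathcal Rf\|\le C|f|_2$. Let $\chi(t)$ be a cutoff equal to $1$ for $t\le2$ and to $0$ for $t\ge3$. The map
$$v\mapsto\mathcal R\big[\chi\big(f-\mathcal M(w+v)+\mathcal M(w)+\mathcal L_0v\big)\big]$$
has Lipschitz constant $O(\epsilon_1)$ on $\{\|v\|\le C|f|_2\}$, and hence has a fixed point there.
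\end{proof}

By taking $w=\tilde\varphi$ and $f=-\chi\mathcal M(\tilde\varphi)$, we obtain a minimal graph $\Sigma_*$ with $\|w_*-\tilde\varphi\|\le C\epsilon_0$.

Let $\Sigma$ be any reference surface. In the hyperboloid model, each nearby point is $\sqrt{1+|y|^2}\,p+y$, for a unique $p\in\Sigma$ and a normal vector $y$ at $p$. Thus, $|y|=\sinh\dist(\cdot,\Sigma)$. We write $\pp$ for the projection to $\Sigma$, and from now on $z$ and $t$ are evaluated at $p$. For $\Omega\subset\Sigma$, the symbols $\int_\Omega d\mu$, $\mu(\Omega)$, and $\sup_\Omega$ refer to $\spt V\cap\pp^{-1}(\Omega)$. Geodesic discs in $\Sigma$ are denoted by $\DD_\varrho(p)$. By \eqref{eq-barrier}, $|y|\le C\epsilon_1t$ on $\spt V$ over $G_1$.

With $\II_y$ the shape operator and $\Xi=\sqrt{1+|y|^2}\,I-\II_y$, we have
\begin{equation}\label{eq-metric}
g=|\Xi\,d\pp|^2+|\nabla y|^2-\frac{\langle y,\nabla y\rangle^2}{1+|y|^2}.
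\end{equation}
Identify the ambient tangent space with $T_p\Sigma\oplus N_p\Sigma$ by parallel transport along the normal geodesic. We write the orthogonal projection onto the tangent plane of $V$ as
$$T=\begin{pmatrix}I-A&Y^*\\ Y&T'\end{pmatrix}.$$
Then, $0\le A\le I$, $Y^*Y=A-A^2$, and $\tr T'=\tr A$. Set
$$\tau=\tr A,\qquad F=Y^*y,\qquad q=\tau+2|y|^2-|\II_y|^2.$$
The function $\tau$ is the tilt, and
\begin{equation}\label{eq-CS}
\begin{pmatrix}|y|^2&F^*\\ F&A\end{pmatrix}\ge0.
\end{equation}
Let $\mathcal L=\Delta^\perp-2+\II^*\II$ be the Jacobi operator of $\Sigma$.

\begin{lemma}\label{lemma-variation}
Let a tangent field $\xi$, a function $\phi$, and a normal field $\psi$ have compact support in a region where $\Sigma$ is minimal. Then, with all integrals taken against $\mu$,
\begin{align}
\Big|\int(\Div\xi-A:\nabla\xi)\Big|&\le C\int tq\big(|y||\nabla\xi|+t|\xi|\big),\label{eq-V1}\\
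\Big|\int(\phi q+F\cdot\nabla\phi)\Big|&\le C\int|y|\big(q|\phi|+|y|\sqrt\tau|\nabla\phi|\big),\label{eq-V2}\\
\Big|\int(|y|^2\Div\xi+2F\cdot\xi)\Big|&\le C\int|y|q\big(|\xi|+|\nabla\xi|\big),\label{eq-V3}\\
\Big|\int\langle y,\mathcal L\psi\rangle\Big|&\le C\int q\big(|\psi|+|\nabla\psi|+|\nabla^2\psi|\big).\label{eq-V4}
\end{align}
The Jacobian of $\pp$ along $V$ is $1-q/2+O(q^2)$.
\end{lemma}

\begin{proof}
Minimality gives $\det\Xi=1+|y|^2-|\II_y|^2/2$. The Jacobian equals $\sqrt{\det(I-A)}/\det\Xi$, and the last assertion follows.

The divergence of a field along $V$ is half the tangential trace of the Lie derivative of \eqref{eq-metric}. Let $\xi^h$ be the lift of $\xi$ which keeps $y$ parallel. Since the normal curvature is $O(t^2)$,
$$\Div_V\xi^h=\tr\big[(I-A)(\Xi\nabla\xi+\nabla_\xi\Xi)\Xi^{-1}\big]+O(t^2|y|\sqrt\tau|\xi|).$$
Here $\nabla_\xi\Xi=O(t|y||\xi|)$ and $\nabla_\xi\log\det\Xi=O(t^2|y|^2|\xi|)$. This gives \eqref{eq-V1}, pointwise at the level of integrands. For the field $\psi^v$ which moves $y$ with velocity $\psi$,
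$$\Div_V\psi^v=\tr\big[(I-A)(\partial_\psi\Xi)\Xi^{-1}\big]+Y:\nabla\psi+O\big(q(|\psi|+|\nabla\psi|)\big),$$
and the first term is $2\langle y,\psi\rangle-\langle\II_y,\II_\psi\rangle+O(q|\psi|)$. In the same way, $\Div_Vy^v=q+O(|y|q)$. We obtain \eqref{eq-V2}, \eqref{eq-V3}, and \eqref{eq-V4} by testing with $\phi y^v$, $|y|^2\xi^h$, and $\psi^v-\langle y,\nabla\psi\rangle^h$, respectively.
\end{proof}

In particular, \eqref{eq-V2} yields the Caccioppoli inequality
\begin{equation}\label{eq-Cacc}
\int\phi^2q\,d\mu\le C\int|y|^2|\nabla\phi|^2d\mu.
\end{equation}
The gradient of $\log(1+|y|^2)$ is $2y^v$, so its Laplacian along $V$ is at least $q$. Hence, the mean value inequality holds for $|y|^2$, up to a constant.

For $p\in\Sigma$, we fix a bump function $\phi_p\ge0$ supported in $\DD_1(p)$, with integral $1$ over $\Sigma$, with bounded derivatives, and with $\phi_p\ge c$ on $\DD_{1/2}(p)$. If $\dist(p,p')\le1$, then
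\begin{equation}\label{eq-bump}
\phi_p-\phi_{p'}=\Div\xi,\quad\text{with }\spt\xi\subset\DD_3(p)\text{ and }|\xi|+|\nabla\xi|\le C.
\end{equation}

\begin{lemma}\label{lemma-mult}
Take $\Sigma=\Sigma_*$. There is an integer $Q\ge0$ such that $\int\phi_p\,d\mu\to Q$ as $t(p)\to0$, uniformly in $G_{1/2}$. If $Q=0$, then $V$ vanishes near the origin.
\end{lemma}

\begin{proof}
Choose $h\in C^2(\bar\DD_3(p))$, with bounded norm, such that $\Delta h\ge1$ outside $\DD_{1/2}$, $h\ge1$ in $\DD_2$, and $h\le-2$ near $\partial\DD_3$. Set $f=h\circ\pp+K\log(1+|y|^2)$. For $K$ large, the Laplacian of $f$ along $V$ is at least $1-C\sqrt q+Kq\ge1/2$ outside $\DD_{1/2}$. If $t(p)$ is small, $f_+$ has compact support in $\spt V$ over $\DD_3$. Testing with $f_+\nabla f$ gives
$$\mu(\DD_2(p))\le C\mu(\DD_{1/2}(p)).$$
Set $\theta(p)=\int\phi_p\,d\mu$. By \eqref{eq-bump}, \eqref{eq-V1}, \eqref{eq-Cacc}, and this doubling estimate,
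$$|\theta(p)-\theta(p')|\le Ct^2\mu(\DD_4(p))\le Ct^2\theta(p)\quad\text{if }\dist(p,p')\le1.$$
Along each vertical line, $\theta$ is therefore bounded and has a limit, which is positive unless $\theta$ vanishes. Two vertical lines are joined at height $t$ by $O(1/t)$ unit steps, so the limit $Q$ is the same for all of them. By the compactness and constancy theorems, $V$ viewed from $p$ subconverges to an integer multiple of a totally geodesic plane as $t(p)\to0$. This integer is $Q$.
\end{proof}

This also proves the first assertion of Theorem \ref{thrm-Main}. From now on, $Q\ge1$. After another dilation, unit balls over $G_1$ have mass at most $C$. By the monotonicity formula, there is $C_1$ such that $\mu(\DD_\varrho)\le C_1\varrho^2$ whenever $\sup_{\DD_\varrho}|y|\le\varrho\le1$, for any reference surface.

A \emph{piece} of $V$ over $\Omega$ is its restriction to a relatively open and closed subset of $\spt V\cap\pp^{-1}(\Omega)$. Pieces are stationary. A disc $\DD_\varrho$ on which $\Sigma$ is minimal is \emph{flat}, for $V$ or for a piece, if
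$$\mu(\DD_\varrho)\le C_1\varrho^2,\qquad\max\Big\{\varrho,\ \sup_{\DD_\varrho}|y|,\ \varrho^{-2}\int_{\DD_\varrho}\tau\,d\mu\Big\}\le\epsilon_2.$$

\begin{lemma}\label{lemma-count}
If $\epsilon_2$ is small, each flat disc $\DD_\varrho$ has a \emph{number of sheets} $Q'\in\{0,1,\dots\}$ such that
\begin{equation}\label{eq-count}
\big|\mu(\DD')/|\DD'|-Q'\big|<1/4
\end{equation}
for all discs $\DD'\subset\DD_{\varrho/2}$ of radius at least $\varrho/100$. We have $Q'\ge1$ if the support meets $\pp^{-1}(\DD_{\varrho/2})$. Moreover, the measures
$$m=\pp_\#\mu-Q'\,\mathrm{area}_\Sigma,\qquad P=m-\tfrac12\pp_\#(q\mu)$$
satisfy
\begin{equation}\label{eq-Pcrude}
|P|(\DD_{\varrho/4})\le C\int_{\DD_{\varrho/2}}q^2d\mu,\qquad|m|(\DD_{\varrho/4})\le C\int_{\DD_{\varrho/2}}q\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
Consider a sequence of flat discs with $\epsilon_2\to0$, rescaled to $\varrho=1$. By the lower density bound, the support over $\DD_{3/4}$ is covered by a bounded number of unit balls. Along a subsequence, we group these balls according to whether their mutual distances stay bounded. Each group converges to a Euclidean stationary integral varifold with horizontal tangent planes, that is, to a sum of horizontal discs with integer multiplicities. This proves the first two assertions. The argument works with any constant in place of $C_1$, so it can be iterated.

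By the area formula and Lemma \ref{lemma-variation}, $P=(n-Q')\,\mathrm{area}_\Sigma+\pp_\#(O(q^2)\mu)$, where the integer $n(p)$ counts the points over $p$ with multiplicity. For $p\in\DD_{\varrho/4}$, consider the discs $\DD_{4^{-i}\varrho}(p)$, $i\ge1$. As long as they satisfy the smallness condition on the tilt, \eqref{eq-count} passes to the next two discs with the same $Q'$. If this never stops and $p$ is a Lebesgue point of $n$, then $|n(p)-Q'|\le1/4+C\epsilon_2$, and so $n(p)=Q'$. Otherwise, we reach a disc $\DD'$ centered at $p$ with $\mu(\DD')\le C|\DD'|$ and $\int_{\DD'}\tau\,d\mu\ge c|\DD'|$. By the Cauchy--Schwarz inequality, $\mu(\DD')+|\DD'|\le C\int_{\DD'}\tau^2d\mu$. The Besicovitch covering theorem gives \eqref{eq-Pcrude}.
\end{proof}

Suppose that $\Sigma$ is minimal in $G_r(x_0)$ and that $\sup|y|$ is small compared with $\delta\le1$. By \eqref{eq-Cacc}, discs centered in $G_{re^{-\delta}}(x_0)$ are flat if their radii lie between $C\sup|y|$ and $c\delta$, where the supremum may be taken locally. Neighboring discs have the same number of sheets, and near $\{t=0\}$ this number is $Q$. Hence, it is always $Q$, and we use $Q'=Q$ to define $m$ and $P$ for $V$.

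\begin{lemma}\label{lemma-decay}
Let $\Sigma$ be minimal in $G_r(x_0)\subset G_1$ and $0<\delta\le1$. Then, \eqref{eq-Cacc} holds for functions $\phi$ which are smooth up to $\{t=0\}$ and vanish near the curved part of the boundary. Moreover,
\begin{equation}\label{eq-decay}
|y|^2\le C\delta^{-C}\Big(\frac tr\Big)^{5/2}\int_{G_r(x_0)}q\,d\mu\quad\text{over }G_{re^{-\delta}}(x_0).
\end{equation}
\end{lemma}

\begin{proof}
Since $|y|\le Ct$, cutting off at $t\sim\epsilon$ costs $O(\epsilon)$ in \eqref{eq-V2} and \eqref{eq-Cacc}. Take a cutoff $\phi$ with $|\nabla\phi|\le Ct/(\delta r)$, and use $\phi^2\max(t,\epsilon)^{-2\beta}$ in \eqref{eq-V2}, with $\beta\le5/4$. We have $2\beta|y|\sqrt\tau\le(\beta/\sqrt2)(\tau+2|y|^2)$ and $\beta<\sqrt2$. So the derivative of the weight can be absorbed, and
$$\int\phi^2t^{-2\beta}q\,d\mu\le C(\delta r)^{-2}\int_{\spt\phi}t^{2-2\beta}q\,d\mu.$$
Apply this with $\beta=1$ and then with $\beta=5/4$. The mean value inequality on balls of radius $c\delta$ gives \eqref{eq-decay}.
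\end{proof}

By \eqref{eq-decay} and \eqref{eq-Pcrude}, the measures $q\mu$ and $|m|$ give locally a mass $O(\epsilon^{3/2})$ to $\{t<\epsilon\}$. Write the first term of \eqref{eq-V1} as $\int\Div\xi\,dm$. Then, \eqref{eq-V1}--\eqref{eq-V3} extend to test functions and fields which reach $\{t=0\}$ and have hyperbolic $C^1$-size $O(1/t)$. We use this without further comment.

\section{The Signed Excess}\label{sec-Signed}

For a graph of small slope, $P$ is of fourth order in the height. For a varifold with necks, \eqref{eq-Pcrude} gives only a quadratic bound. In this section, we improve this bound on one side. We begin with a lower bound for the energy of a neck.

\begin{lemma}\label{lemma-height}
Let $\DD_\varrho$ be flat, and let $f$ be an $\R^k$-valued function on the cylinder over $\DD_\varrho$ with Lipschitz constant at most $C$. Assume $\int_{\DD_\varrho}|\nabla_Vf|^2d\mu\le d\le\varrho^2/2$, and set $b=K\sqrt{d\log(\varrho^2/d)}$, for a large constant $K$. Then, for each point $X$ of the support over $\DD_{\varrho/2}$,
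\begin{equation}\label{eq-height}
\mu\big(\{|f-f(X)|<b\}\cap\pp^{-1}(\DD_\varrho)\big)\ge c\varrho^2.
\end{equation}
Consequently, either the values of $f$ on the support over $\DD_{\varrho/4}$ have diameter at most $Cb$, or the varifold over $\DD_{\varrho/2}$ is a sum of two pieces which both meet $\pp^{-1}(\DD_{\varrho/4})$.
\end{lemma}

\begin{proof}
Set $\chi=(1-|f-f(X)|/b)_+$ and $r=\dist(\cdot,X)$. Then, $\chi\ge1/2$ for $r\le r_*=\min(cb,\varrho/4)$. The monotonicity formula with the weight $\chi$ gives
$$\frac{16}{\varrho^2}\int_{\{r<\varrho/4\}}\chi\,d\mu\ge\frac\pi2-\frac Cb\int_{\{r<\varrho/4\}}\frac{|\nabla_Vf|}{\max(r,r_*)}\,d\mu\ge\frac\pi2-\frac Cb\sqrt{d\log\frac{\varrho}{r_*}}\ge1,$$
where we used $\mu(\{r<s\})\le Cs^2$. This proves \eqref{eq-height}. Hence, the values of $f$ over $\DD_{\varrho/2}$ are covered by a bounded number of closed balls of radius $2b$. The last assertion follows by considering the components of their union.
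\end{proof}

In the following, $\omega(s)=\exp(-|\log s|^c)$, for a small $c=c(k,Q)>0$.

\begin{theorem}\label{thrm-signed}
Let $\DD_\varrho$ be flat, for $V$ or for a piece, with at most $Q$ sheets. Assume, for some $E\in(0,1/2)$,
$$\sup_{\DD_\varrho}|y|^2\le E,\qquad\varrho\le E^{1/10},\qquad\int_{\DD_\varrho}\tau\,d\mu\le E\varrho^2.$$
If $0\le\phi\le1$, $|\nabla\phi|\le1/\varrho$, and $\spt\phi\subset\DD_{\varrho/4}$, then
$$\int\phi\,dP\le C\omega(E)E\varrho^2.$$
\end{theorem}

\begin{proof}
We argue by induction on the number of sheets, which we again call $Q$. The case of no sheets is trivial. Let $\omega'$ be the modulus for fewer sheets. By \eqref{eq-Pcrude}, we may assume that $E$ is small. By a partition of unity, we may assume $\spt\phi\subset\DD_{\varrho/100}$.

{\it Step 1. The setup.} Let $x$ be normal coordinates on $\DD_\varrho$, and express $y$ in a radially parallel frame. Divide $x$ and $y$ by $\varrho$, and all measures by $\varrho^2$. The function $q=\tau+O(E)$ keeps its meaning. In this proof, $B_r$ and $\Div$ are Euclidean. Set
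$$\kappa=E^{1/10},\qquad\beta=\sqrt{\tau+E}.$$
The base metric is $I+O(\varrho^2)$ in $C^1$, and the connection form is $O(\varrho^2)$. Also, $\Xi=I+O(\sqrt E)$ and $dy-\nabla y=O(\varrho\sqrt E)$. Hence, for a field $X=(\xi,\zeta)(x,y)$ with compact support in $x$, the computations of Lemma \ref{lemma-variation} give
\begin{equation}\label{eq-E1}
\Big|\int T:DX\,d\mu\Big|\le C\kappa\int\Big[|\xi|+|D_x\xi|+\beta\big(|D_y\xi|+|\zeta|+|D_x\zeta|\big)+\beta^2|D_y\zeta|\Big]d\mu.
\end{equation}
For $\xi=\xi(x)$ supported in $B_{1/8}$, \eqref{eq-V1} and \eqref{eq-Pcrude} give
\begin{equation}\label{eq-E2}
\Big|\int\Div\xi\,dm-\int A:D\xi\,d\mu\Big|\le C\kappa E\|\xi\|_{C^1}.
\end{equation}
Both estimates are unchanged if we subtract a constant from $y$.

Set
$$\ell=\log\frac1E,\quad L=\ell^{1/5},\quad r_0=e^L\sqrt E,\quad r_1=r_0\exp(\ell^{2/3}),\quad b=e^{-L/3}\sqrt E.$$
Apply Lemma \ref{lemma-height} with $f=y$. If there are two pieces, each has fewer sheets, and we are done because $P$ is additive. Otherwise, after subtracting a constant, $|y|\le C\sqrt{\ell E}$ over $B_{1/4}$.

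By iterating Lemma \ref{lemma-count}, discs in $B_{1/8}$ of radius $r\ge r_0$ have $Q$ sheets and mass comparable to $r^2$. Let $\psi$ be a radial mollifier supported in $B_{r_0}$. A bar denotes convolution with $\psi$; functions on $V$ are first multiplied by $\mu$ and projected to the base. Set
$$d(x)=\int_{B_{16r_0}(x)}\beta^2d\mu.$$
Then, $cEr_0^2\le d\le CE$ and $\int d\,dx\le CEr_0^2$. By Lemma \ref{lemma-height}, each $x\in B_{1/50}$ is of one of the following types, where $\operatorname{osc}y$ is the diameter of the set of values of $y$ on the support over $B_{3r_0}(x)$.
\begin{itemize}
\item[(a)] Over $B_{7r_0}(x)$, the varifold is a sum of two pieces with fewer sheets.
\item[(b)] $d(x)\le e^{-L}E$ and $\operatorname{osc}y\le b$.
\item[(c)] $d(x)>e^{-L}E$ and $(\operatorname{osc}y)^2\le CLd(x)$.
\end{itemize}
At a point of type (a), we use the induction hypothesis with $Cd(x)/r_0^2\le Ce^{-2L}$ in place of $E$. After an integration, we get
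\begin{equation}\label{eq-typea}
\int_{(\mathrm a)}\bar P^+dx\le C\omega'(Ce^{-2L})E.
\end{equation}

{\it Step 2. Points of type {\rm(b)}.} Let $\psi_*$ be a radial mollifier of radius $1/100$, and set $v=Q^{-1}\psi_**\pp_\#(y\mu)$. Then, $\|v\|_{C^2(B_{1/10})}\le C\sqrt{\ell E}$. Let $\Phi$ be the compactly supported radial solution of $\Delta\Phi=\psi-\psi_*$. We have $|\Phi|\le C\ell$ and $|D^i\Phi|\le C(r_0+|x|)^{-i}$ for $i=1,2$. For a unit vector $\mathbf e\in\R^k$, the field $X=((y\cdot\mathbf e)D\Phi,-\Phi\mathbf e)$ satisfies
$$T:DX=(y\cdot\mathbf e)(\Delta\Phi-A:D^2\Phi).$$
By applying \eqref{eq-E1} to the translates of $X$, we get
$$|\bar y-Qv|\le C\sqrt{\ell E}\,(e^{-2L}+\kappa\ell)\le b.$$
By \eqref{eq-Pcrude}, $\psi*\pp_\#\mu=Q+O(e^{-2L})$. Hence, $f=y-v(x)$ satisfies $|f|\le Cb$ on the support over $B_{3r_0}(x)$, for every $x$ of type (b).

Now take $X=\chi(x)D\sqrt{b^2+|f|^2}$ in \eqref{eq-E1}, where $D$ is the gradient in $(x,y)$ and the cutoff $\chi$ equals $1$ on $B_{1/20}$. The Hessian of $f\mapsto\sqrt{b^2+|f|^2}$ is nonnegative, and is at least $c/b$ where $|f|\le Cb$. The terms with $D\chi$ or $D^2v$ contribute $O(\sqrt{\ell E})$, and the right-hand side of \eqref{eq-E1} is $O(\kappa\ell E/b)$. Therefore,
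$$\int_{\{|f|\le Cb\}}\chi|Df\,T|^2d\mu\le Cb\sqrt{\ell E}+C\kappa\ell E\le Ce^{-L/4}E.$$
Since $q^2\le C|Df\,T|^2+C\ell^2E^2$, we conclude from \eqref{eq-Pcrude} that
\begin{equation}\label{eq-typeb}
\int_{(\mathrm b)}\bar P^+dx\le Ce^{-L/4}E.
\end{equation}

{\it Step 3. A maximum principle.} Let $\mathcal G$ be the closed set of points $x_0$ such that
\begin{equation}\label{eq-good}
\Pi(r)\equiv\int_0^r\frac{ds}{2\pi s}\int_{B_s(x_0)}\bar P\,dx\ge0\quad\text{for all }r\le r_1.
\end{equation}
We claim
\begin{equation}\label{eq-sweep}
\int\phi\,dP\le\int_{\mathcal G\cap B_{1/50}}\bar P^+dx+C\sqrt{r_1}\,E.
\end{equation}
Set $R=\sqrt{r_1}$ and fix $x_1\in\spt\phi$. Let $O$ be an open set containing $\mathcal G$ and the $2r_1$-neighborhood of $\partial B_R(x_1)$. For $\epsilon>0$, solve
$$-\Delta W=\bar P-\bar P^+1_O-\epsilon\quad\text{in }B_R(x_1),\qquad W=0\quad\text{on }\partial B_R(x_1).$$
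The function $W$ is strictly superharmonic in $O$, so it has no interior maximum there. At a maximum outside $O$, a comparison with circular means gives \eqref{eq-good}, which is absurd. Hence, $W\le0$. With $\phi_0=(R^2-|x-x_1|^2)_+$, we have $-\int\phi_0\Delta W=4\int W\le0$. By letting $\epsilon\to0$ and shrinking $O$, we obtain
$$\int\phi_0\bar P\,dx\le\int_{\mathcal G}\phi_0\bar P^+dx+CRr_1\int_{B_R(x_1)}|\bar P|\,dx.$$
Multiply by $\phi(x_1)/\int\phi_0$ and integrate in $x_1$. The two convolutions change $\phi$ by $O(R)$, and $|P|(B_{1/8})\le CE$. This proves \eqref{eq-sweep}.

{\it Step 4. No point of $\mathcal G$ is of type {\rm(c)}.} Suppose that $x_0$ is such a point, and write $d=d(x_0)$. Subtract a constant so that $y$ vanishes at some point of the support over $B_{r_0}(x_0)$. With this $y$, set $h=|y|^2$ and $F=Y^*y$. For $\mathbf e\in\R^2$, we test \eqref{eq-E2} with the translates of $\psi\mathbf e$, and \eqref{eq-E1} with those of $(0,\psi y)$ and $(h\psi\mathbf e,0)$. This gives
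\begin{gather*}
|\Div(\bar mI-\bar A)|\le C\kappa Er_0^{-3},\qquad|\Div\bar F-\bar\tau|\le C\kappa\ell Er_0^{-2},\\
|D\bar h-2\bar F|(x)\le C\kappa\ell Er_0^{-1}+C\ell Er_0^{-3}\int_{B_{r_0}(x)}\tau\,d\mu.
\end{gather*}
Use polar coordinates about $x_0$. Let $\sH$, $\sJ$, and $\sA$ be the means of $\bar h$, $r\bar F_r$, and $r^2\bar A_{rr}$ over the circle of radius $r$, and set
$$\sD=\frac1{2\pi}\int_{B_r}\bar\tau,\qquad\sP=\frac1{2\pi}\int_{B_r}\bar P,\qquad\sI=\int_0^r\sA\,\frac{ds}s.$$
A dot denotes $r\partial_r$, so that $\dot\Pi=\sP$. Integrate the first estimate against $x-x_0$ over $B_r$, and use $2\bar m-\bar\tau=2\bar P+O(E)$. Integrate the second over $B_r$, and average the third over the circle. Since $\kappa(r_1/r_0)^3\le E^{1/20}$, we obtain
$$\dot\sD=2\sA+4\sP-2\dot\sP,\qquad\sJ=\sD,\qquad\dot\sH=2\sJ,$$
for $r\le r_1$, with errors at most $C\ell e^{-2L}E\min(1,r/r_0)$. These errors and their integrals against $dr/r$ are at most $\epsilon\equiv\ell^2e^{-2L}E$, and $\epsilon=o(d/L)$. In particular,
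\begin{equation}\label{eq-Poho}
\sD=2\sI+4\Pi-2\sP+O(\epsilon).
\end{equation}
By \eqref{eq-CS}, we also have
\begin{equation}\label{eq-CS2}
\sA\ge2\lambda\sJ-\lambda^2\sH\quad\text{for any }\lambda\in\R.
\end{equation}

Note that $\sH(0)\le CLd$, that $\sD\le Cd(r/r_0)^2$ for $r\le r_0$, and that $\sD\ge cd$ for $r\ge17r_0$. Define $r_*$ by $\int_0^{r_*}\sD\,dr/r=d$. Then, $r_*\le Cr_0$ and $\sH\le CLd$ on $(0,r_*]$. Moreover, at least half of this integral comes from $[cr_0,r_*]$. Integrating \eqref{eq-CS2} over that interval, with $\lambda$ a small multiple of $1/L$, gives $\sI(r_*)\ge cd/L$. Hence, for a small multiple $\nu$ of $L^{-2}$, the Weiss-type function \cite{We}
$$Z=\sI-\nu\sH+4\nu\Pi$$
satisfies $Z(r_*)\ge cd/L$. By \eqref{eq-CS2} with $\lambda=2\nu$, \eqref{eq-Poho}, and $\Pi\ge0$,
\begin{align*}
\dot Z&\ge2\nu\sD-4\nu^2\sH+4\nu\sP-C\nu\epsilon\\
&\ge4\nu(\sI-\nu\sH+2\Pi)-C\nu\epsilon\ge4\nu(Z-C\epsilon).
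\end{align*}
Thus, $Z(r_1)\ge cL^{-1}\exp(c\ell^{4/15}-L)E$. On the other hand, \eqref{eq-Poho} gives $Z\le\sI+2\Pi\le CE$. Since $4/15>1/5$, this is a contradiction for small $E$.

By \eqref{eq-typea}, \eqref{eq-typeb}, and \eqref{eq-sweep}, we conclude
$$\int\phi\,dP\le C\big(\omega'(Ce^{-2L})+e^{-L/4}+\sqrt{r_1}\big)E.$$
This closes the induction, with a smaller exponent $c$.
\end{proof}

\begin{cor}\label{cor-signed}
Let $\Sigma$ be minimal in $\DD_{2\delta}$, with $\delta\le1/10$, and let $V$ have $Q$ sheets there. Assume $|y|\le\eta\le c\delta^{10}$ over $\DD_{2\delta}$. Then, for any nonnegative $\phi\in C^1_c(\DD_\delta)$,
$$\int\phi\,dP\le C\omega(\eta)\eta^2\|\phi\|_{C^1}.$$
\end{cor}

\begin{proof}
Use a partition of unity at the scale $\varrho=\eta^{1/5}$. On each disc, apply Theorem \ref{thrm-signed} with $E=\eta^2+\varrho^{-2}\int_{\DD_\varrho}\tau\,d\mu$. By \eqref{eq-Cacc}, $E\le\eta$ and the sum of the numbers $E\varrho^2$ is at most $C\eta^2$.
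\end{proof}

\section{Separation of Sheets}\label{sec-Separation}

In this section, we study the quotient $y/t^2$. We express $y$ in the normal frame obtained from the vectors $t\partial_{u^i}$ by projection and orthonormalization. The connection form of this frame is $O(t)$. We assume throughout that
\begin{equation}\label{eq-hyp}
\Sigma\text{ is minimal in }G_r(x_0)\subset G_1\quad\text{and}\quad|y|\le\eta t/r\text{ over }G_r(x_0),
\end{equation}
with $\eta>0$ below a small constant. Set
$$a=\frac{r^2y}{\eta t^2}.$$

\begin{lemma}\label{lemma-Morrey}
Assume \eqref{eq-hyp}. Then, $|a|\le C$ over $G_{r/2}(x_0)$. For $p\in G_{r/4}(x_0)$ with $t(p)\le cr$,
\begin{equation}\label{eq-Morrey}
\int_{\DD_3(p)}|\nabla_Va|^2d\mu\le C\big|\log(t(p)/r)\big|^{-6}.
\end{equation}
\end{lemma}

\begin{proof}
A dilation makes $r=1$ and preserves \eqref{eq-ref}. Fix a point of $\{t=0\}$ within distance $3/4$ of $x_0$. Take it as the origin, and rescale $x$ linearly so that $\gamma=I$ there. With $\rho=|z|$, we have $\gamma=I+O(\rho)$ and $|D\gamma|\le C$. We express $A$ and $F$ in the frame obtained by orthonormalizing $t\partial_x,t\partial_t$. In this proof, $\Div$ and $\Delta$ are Euclidean and $\bt=(0,1)$.

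Write $O[\Psi]$ for a quantity bounded by $C\int\rho\Psi\,(q\,d\mu+d|m|)$. Then, \eqref{eq-V2}, \eqref{eq-V3}, and \eqref{eq-V1} become
\begin{gather}
\int\big(\phi(\tau+2|y|^2)+tF\cdot D\phi\big)d\mu=O\big[|\phi|+t|D\phi|\big],\label{eq-F1}\\
\int\big(t^2|y|^2\Div W+2tF\cdot W\big)d\mu=O\big[t|W|+t^2|DW|\big],\label{eq-F2}\\
\int\Big(\frac\tau2I-A\Big):D\xi\,d\mu+\int\Big(\Div\xi-\frac{2\xi^t}t\Big)(|y|^2d\mu+dP)=O\Big[\frac{|\xi|}t+|D\xi|\Big].\label{eq-F3}
\end{gather}
Set
$$\hat A=A-2(F\otimes\bt+\bt\otimes F)+4|y|^2\bt\otimes\bt,\qquad\hat\tau=\tr\hat A.$$
Since $\hat A=(Y-2y\otimes\bt)^*(Y-2y\otimes\bt)+A^2$, we have $\hat A\ge0$. Up to errors $O(\rho\sqrt q)$, the length of $\nabla_Vy-2y\nabla_V\log t$ is at most $\sqrt{\hat\tau}$. Hence,
\begin{equation}\label{eq-grad-a}
|\nabla_Va|^2\le C\eta^{-2}t^{-4}(\hat\tau+\rho^2q).
\end{equation}
Below, $\chi(\rho)$ is a nonincreasing cutoff with small fixed support, equal to $1$ near $0$, and $s>0$ is small.

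{\it Step 1. The bound on $a$.} Subtract \eqref{eq-F2}, with $W=D\phi/2+2\phi\bt/t$, from \eqref{eq-F1}. Up to the errors, this gives
$$\int\phi\hat\tau\,d\mu=\frac12\int t^2|y|^2\Big(\Delta\phi+\frac4t\phi_t\Big)d\mu.$$
The operator on the right acts on radial functions as the Laplacian of $\R^6$, and it sends $(\rho^2+s^2)^{-2}$ to $-24s^2(\rho^2+s^2)^{-4}$. With $\phi=\chi(\rho^2+s^2)^{-2}$, we get
$$s^{-6}\int_{\{\rho<s\}}t^2|y|^2d\mu\le C\eta^2+O\big[\chi(\rho^2+s^2)^{-2}\big].$$
Suppose $|y|\le C\eta t^\beta$, for some $\beta>1$ with $\beta\ne3/2$. Then, $q\mu$ and $|m|$ give a mass $O(\eta^2t^{2\beta})$ to unit discs, and the last term is at most $C\eta^2(1+s^{2\beta-3})$. We apply the mean value inequality and vary the boundary point. This gives $|y|^2\le C\eta^2(t^4+t^{2\beta+1})$ in a slightly smaller half-disc. By Lemma \ref{lemma-decay}, we can start with $\beta=5/4$. We obtain $\beta=7/4$ and then $\beta=2$.

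{\it Step 2. The balancing identity.} Given $\xi$, set
$$\phi=\frac{\xi^t}t,\qquad W=\frac1t\big(\partial_t\xi-(\Div\xi+3\phi)\bt\big).$$
A direct computation gives $t^2\Div W=\Div\xi-4\partial_t\xi^t+6\phi$. Add \eqref{eq-F3}, \eqref{eq-F2}, and twice \eqref{eq-F1}. The sum of the left-hand sides is
\begin{equation}\label{eq-balance}
\int\Big[\Big(\frac{\hat\tau}2I-\hat A\Big):D\xi+2\phi\hat\tau\Big]d\mu+\int(\Div\xi-2\phi)\,dP.
\end{equation}
We choose
$$\xi=f(\rho)(z+\rho\bt),\qquad f=\chi(\rho)(\rho^2+s^2)^{-17/8}.$$
The errors in the three identities add up to $O[f\rho/t]+O(\eta^2)$.

We have $\phi=f(1+\rho/t)\ge2f$ and
$$D\xi=fI+\big(f'z+(f+\rho f')\bt\big)\otimes\frac z\rho.$$
The matrix $\hat\tau I/2-\hat A$ is trace-free, with eigenvalues at most $\hat\tau/2$ in absolute value. Where $\chi=1$, we have $-17f/4\le\rho f'\le0$. There, the first integrand in \eqref{eq-balance} is at least
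$$\Big(4f-\frac12\rho|f'|-\frac12|f+\rho f'|\Big)\hat\tau\ge\Big(4-\frac{17}8-\frac{13}8\Big)f\hat\tau=\frac14f\hat\tau.$$
The remaining region contributes at least $-C\eta^2$. Next,
$$\Div\xi-2\phi=\rho f'\Big(1+\frac t\rho\Big)+f\Big(\frac t\rho-\frac{2\rho}t\Big)\le0.$$
So Corollary \ref{cor-signed} and a partition of unity bound the second integral in \eqref{eq-balance} from below. By Step 1, we arrive at
$$\int_{\{\chi=1\}}f\hat\tau\,d\mu\le C\eta^2+C\eta^2\int\big(\rho+\omega(t)\big)\,t^4\,\frac{f\rho}t\,\frac{dz}{t^2}\le C\eta^2\Big(1+\int\omega(\rho)\rho^3f\,d\rho\Big).$$
By splitting the last integral at $\rho=\sqrt s$, we get
$$s^{-4}\int_{\{\rho<s\}}\hat\tau\,d\mu\le C\eta^2\big(s^{1/8}+\omega(\sqrt s)\big)\le C\eta^2|\log s|^{-6}.$$
Take the boundary point below $p$ and $s=Ct(p)$. Then, \eqref{eq-grad-a} yields \eqref{eq-Morrey}.
\end{proof}

We say that $V$ \emph{splits} at a point of $\Gamma$ if, near this point, it is a sum of two pieces which both have positive multiplicity. This is an open condition, independent of the reference surface.

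Let $\nu_p=a_\#(\phi_p\mu)$ be the distribution of $a$ near $p$. We write $\mathbf d(\nu,\nu')$ for the supremum of $\int\Psi\,d(\nu-\nu')$ over all $\Psi$ with $|\Psi|+|D\Psi|\le1$.

\begin{theorem}\label{thrm-split}
Assume \eqref{eq-hyp}. Then, there is a finitely supported measure $\nu$ of mass $Q$ such that
\begin{equation}\label{eq-nu}
\mathbf d(\nu_p,\nu)\le C|\log\lambda|^{-2}\quad\text{for }p\in G_{\lambda r}(x_0)\text{ and }\lambda\le c.
\end{equation}
If $V$ does not split at $x_0$, then $\nu$ is supported at one point.
\end{theorem}

\begin{proof}
Let $\dist(p,p')\le1$, and test with $\Psi(a)\xi^h$, where $\xi$ is as in \eqref{eq-bump}. By Lemma \ref{lemma-Morrey},
$$\mathbf d(\nu_p,\nu_{p'})\le C\int_{\DD_3(p)}(|\nabla_Va|+q)\,d\mu\le C|\log(t(p)/r)|^{-3}.$$
Two points of $G_{\lambda r}(x_0)$ are joined by going up to the height $\lambda r$ and then across by a bounded number of unit steps. Summing along this path gives a limit $\nu$, of mass $Q$, which satisfies \eqref{eq-nu}.

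Now let $X\in\spt V$ tend to the boundary point, and set $p=\pp(X)$ and $\lambda=t(p)/r$. Apply Lemma \ref{lemma-height} on $\DD_{\epsilon_2}(p)$, with
$$f=\eta\lambda^2a,\qquad d=C\eta^2\lambda^4|\log\lambda|^{-6}.$$
Since $\eta$ is fixed, $b=o(\eta\lambda^2)$ as $\lambda\to0$. Thus, $\nu_p$ gives a mass at least $c$ to a ball of radius $o(1)$ about $a(X)$. It follows that every limit value of $a$ on $\spt V$ is an atom of $\nu$ of mass at least $c$. Conversely, every point of $\spt\nu$ is such a limit value.

Hence, $\spt\nu$ is finite. Near the boundary point, $a$ maps $\spt V$ into disjoint small balls about the atoms. The preimage of each ball is a piece, and its multiplicity is the mass of the atom. If there are two atoms, $V$ splits.
\end{proof}

\section{Unique Continuation at Infinity}\label{sec-Frequency}

In this section, we show that the points where $V$ does not split are isolated, unless $V$ is a single sheet. The reference surface must follow the average of the sheets, so we adjust it at each scale.

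Let $\delta>0$ be small. The letter $M$ denotes constants of the form $C\delta^{-C}$. We say that $\Sigma$ is \emph{$\kappa$-centered} in $G_r$ if
$$\Big|\int\langle y,\psi\rangle\,d\mu\Big|\le\kappa\,t(p)\|\psi\|_{C^1},$$
for all $p$ and all normal fields $\psi$ compactly supported in $\DD_1(p)\cap G_r$. If $|y|\le\eta t$, then $\Sigma$ is $C\eta$-centered. In the next two lemmas, we assume
\begin{equation}\label{eq-hyp2}
\Sigma\text{ is minimal in }G_r,\quad\|w-\tilde\varphi\|\le\epsilon_1/2,\quad|y|\le\eta t\text{ over }G_r,
\end{equation}
where $\eta\le1/M$ for a sufficiently large $M$.

\begin{lemma}\label{lemma-center}
Assume \eqref{eq-hyp2}, and let $\Sigma$ be $\kappa$-centered in $G_r$, with $\kappa\le C\eta$. Then, there is a reference surface $\Sigma'$ which is minimal and $M\eta^2$-centered in $G_{re^{-\delta}}$, with $\|w'-w\|\le M(\kappa+\eta^2)$.
\end{lemma}

\begin{proof}
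Set $\mathbf y=Q^{-1}\pp_\#(y\mu)$. Cover $G_{re^{-\delta/2}}$ by discs $\DD^i$ of radius $c\delta$, such that the discs $4\DD^i$ lie in $G_{re^{-\delta/4}}$ and have bounded overlap. On these discs, the higher derivatives of $\Sigma$ are bounded by $M$, since $\Sigma$ is minimal. For $\psi$ compactly supported in $3\DD^i$, \eqref{eq-V4}, the maximum principle, and the Schauder estimates give
$$|\langle\mathbf y,\mathcal L\psi\rangle|\le C\eta^2t^2\|\psi\|_{C^2}\le M\eta^2t^2\|\mathcal L\psi\|_{C^1}.$$
By the Hahn--Banach theorem, there is a distribution $v_i$ on $3\DD^i$ with $\mathcal Lv_i=0$ and $\|\mathbf y-v_i\|_{(C^1_c)^*}\le M\eta^2t^2$. By the interior estimates,
$$\|v_i\|_{C^6(2\DD^i)}\le M(\kappa+\eta^2)t,\qquad\|v_i-v_{i'}\|_{C^6(2\DD^i\cap2\DD^{i'})}\le M\eta^2t^2.$$
Patch the fields $v_i$ by a partition of unity. The resulting field $v$ vanishes outside $G_{re^{-\delta/4}}$, and satisfies $\mathcal Lv=O(M\eta^2t^2)$ in $C^4$ on $G_{re^{-\delta/2}}$.

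The surface $\{y=v\}$ is the graph of a map $w''$ with $\|w''-w\|\le M(\kappa+\eta^2)$. Its mean curvature is $\mathcal Lv$ plus terms quadratic in $v$. Let $\chi$ be a cutoff equal to $1$ on $G_{re^{-\delta}}$ and supported in $G_{re^{-3\delta/4}}$. Then, $|\chi\mathcal M(w'')|_2\le M\eta^2$. Lemma \ref{lemma-correct} gives $w'$ with $\|w'-w''\|\le M\eta^2$ and $\mathcal M(w')=0$ in $G_{re^{-\delta}}$.

On $\spt V$, the new height is $y'=y-v+O(M\eta^2t)$. The new projection and normal frame differ from the old ones by $O(M\eta t)$. Hence,
$$\int\langle y',\psi\rangle\,d\mu=Q\langle\mathbf y-v,\psi\rangle-\int\langle v,\psi\rangle\,dm+O(M\eta^2t\|\psi\|_{C^1}).$$
The first two terms are also $O(M\eta^2t\|\psi\|_{C^1})$, the second by \eqref{eq-Pcrude}.
\end{proof}

Set $\sigma=\log|z|$. Let $\chi\ge0$ be a mollifier on $\R$, supported in $(-\delta/10,\delta/10)$, with $\chi\ge1/\delta$ on $(-\delta/20,\delta/20)$. With $\chi_s=\chi(s-\sigma)$, define
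\begin{gather*}
\sH(s)=\int\chi_s|y|^2|\nabla\sigma|^2d\mu,\qquad\sJ(s)=\int\chi_sF\cdot\nabla\sigma\,d\mu,\\
\sA(s)=\int\chi_s\frac{A(\nabla\sigma,\nabla\sigma)}{|\nabla\sigma|^2}\,d\mu,\qquad\sP(s)=\int\chi_s\,dP.
\end{gather*}
By \eqref{eq-CS}, $\sJ^2\le\sH\sA$.

\begin{lemma}\label{lemma-freq}
Assume \eqref{eq-hyp2}, let $\log r-2\delta\le s\le\log r-\delta$, and write $\sH^+=\sH(s+\delta/2)$. Then, up to errors bounded by $M\eta^3r^2$,
\begin{equation}\label{eq-freq}
\sH'=2\sJ+O(r\sH),\qquad0\le\sJ\le\frac C\delta\sH^+,\qquad\sJ'=2\sA-2\sP+O\Big(\frac r\delta\sH^+\Big).
\end{equation}
Moreover, $\sP\le M\omega(\eta)\eta^2r^2$, and
\begin{equation}\label{eq-sup}
r^2|y|^2\le M\sH(s)\,t^2\quad\text{over }\{\sigma<s-\delta/2\}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-Cacc}, with a cutoff depending on $\sigma$,
\begin{equation}\label{eq-energy}
\int_{\{\sigma<s-\delta/20\}}q\,d\mu\le\frac C\delta\sH(s).
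\end{equation}
With Lemma \ref{lemma-decay}, this gives \eqref{eq-sup}. The bound on $\sP$ follows by summing Corollary \ref{cor-signed} over discs of radius $c\delta$.

We have $|Dw|\le C|z|$ and $|w_t|\le Ct$. By the conformal invariance of the Laplacian, $|\Delta\sigma|\le C|z||\nabla\sigma|^2$. The field $K=\nabla\sigma/|\nabla\sigma|^2$ has coordinates $z+\zeta$, where $|\zeta|\le C|z|^2$, $|D\zeta|\le C|z|$, and $|\zeta^t|\le C|z|t$. Since $z$ is a Killing field of $t^{-2}|dz|^2$, the symmetric part of $\nabla K$ is $O(|z|)$. Also, $|K|+|\nabla K|\le C|z|/t$.

Set $f=\int_{-\infty}^s\chi_{s'}\,ds'$. The first formula in \eqref{eq-freq} is \eqref{eq-V3} with $\xi=\chi_s\nabla\sigma$. Up to the stated errors, \eqref{eq-V2} with $\phi=f$ and $\phi=\chi_s$ gives
$$\sJ=\int fq\,d\mu,\qquad\sJ'=\int\chi_sq\,d\mu=2\int\chi_s\,dm-2\sP,$$
and \eqref{eq-V1} with $\xi=fK$ gives
$$\Big|\int\chi_s\,dm-\sA\Big|\le Cr\int f\,(q\,d\mu+d|m|).$$
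By \eqref{eq-Pcrude} and \eqref{eq-energy} at $s+\delta/2$, the last integral is at most $C\sH^+/\delta$.
\end{proof}

\begin{theorem}\label{thrm-isolated}
Either $V$ is $Q$ times a minimal graph near the origin, or $V$ splits at every point of a punctured neighborhood of the origin in $\Gamma$. In the latter case, the second alternative of Theorem \ref{thrm-UC} holds.
\end{theorem}

\begin{proof}
{\it Step 1. The initial scale.} For small $r$, let $\mathcal E(r)$ be the infimum of $\sup_{G_r}|y|/t$ over the reference surfaces which are minimal in $G_r$ and satisfy $\|w-\tilde\varphi\|\le\epsilon_1/2-\sqrt r$. This function is nondecreasing. By Lemma \ref{lemma-Morrey} for $\Sigma_*$, we have $\mathcal E(r)\le Cr$.

If $\mathcal E(r)=0$ for some $r$, a minimizing sequence subconverges to a minimal graph which contains $\spt V$ near the origin. The constancy theorem then gives the first alternative. So we assume that $\mathcal E>0$.

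There are arbitrarily small $r_0$ such that, with $\Lambda=-\log\mathcal E(r_0)$,
\begin{equation}\label{eq-Borel}
\mathcal E(r_0e^{-1/\Lambda})\ge e^{-1.1\Lambda}.
\end{equation}
This is Borel's growth argument: otherwise, iterating $r_0\mapsto r_0e^{-1/\Lambda}$ makes $\Lambda$ grow geometrically, and $\mathcal E$ vanishes at a positive radius. We take such an $r_0$ and set $\delta=\Lambda^{-3}$. Then, each $M$ is bounded by a power of $\Lambda$. All smallness conditions below hold when $r_0$ is small.

{\it Step 2. A sequence of reference surfaces.} Set $r_j=r_0e^{-j\delta}$ and $s_j=\log r_j$. Let $\Sigma_0$ be a competitor for $\mathcal E(r_0)$ within a factor $2$ of the infimum. We obtain $\Sigma_{j+1}$ from $\Sigma_j$ by Lemma \ref{lemma-center} in $G_{r_j}$. Let $y_j$ be the height over $\Sigma_j$ and $\eta_j=\sup_{G_{r_j}}|y_j|/t$. Then,
\begin{equation}\label{eq-steps}
\begin{gathered}
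\eta_{j+1}\le\eta_j+C\|w_{j+1}-w_j\|\le M\eta_j,\\
\|w_{j+1}-w_j\|\le M\eta_{j-1}^2\quad\text{for }j\ge1.
\end{gathered}
\end{equation}
By Lemma \ref{lemma-Morrey}, $|y_j|\le C\eta_jt^2/r_j$ over $G_{r_j/2}$. Together with \eqref{eq-steps}, this shows that $\max(\eta_{j-1},\eta_j)$ at most doubles during $C/\delta$ steps and is halved at the end of them. Hence,
$$\eta_j\le\bar\eta_j\equiv Me^{-\Lambda-cj\delta},\qquad\sum_j\|w_{j+1}-w_j\|\le Me^{-\Lambda}.$$
Since $e^{-\Lambda}\le Cr_0$, the last sum is less than $\sqrt{r_0}-\sqrt{r_1}$. So the construction continues for all $j$, and $\eta_j\ge\mathcal E(r_j)$.

Let $\sH_j$ be the function $\sH$ for $\Sigma_j$, and set $I_j=(s_{j+2},s_{j+1}]$. From now on, $\sH$ and $\sJ$ on $I_j$ are those of $\Sigma_j$, and $\mathsf N=\sH'/(2\sH)$. In passing from $\Sigma_j$ to $\Sigma_{j+1}$, the height, the projection, and the metric change by $O(M\eta_{j-1}^2t)$. Therefore,
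\begin{equation}\label{eq-jump}
|\sH_{j+1}-\sH_j|+|\sH_{j+1}'-\sH_j'|\le Mr_j^2\eta_{j-1}^3\quad\text{on }[s_{j+2},s_{j+2}+\delta/2].
\end{equation}
By \eqref{eq-sup} and \eqref{eq-steps}, there is $M_1$ of the form $M$ such that
\begin{equation}\label{eq-sup2}
r_j^2\eta_{j+3}^2\le M_1\inf_{I_j}\sH+M_1r_j^2\eta_{j-1}^4.
\end{equation}

{\it Step 3. The frequency converges.} Consider first $2\le j\le\Lambda^2-3$. By \eqref{eq-Borel}, $\eta_{j+3}\ge e^{-1.1\Lambda}$. So the last term in \eqref{eq-sup2} can be absorbed, and
\begin{equation}\label{eq-control}
r_j^2\eta_{j+3}^2\le2M_1\inf_{I_j}\sH.
\end{equation}
Thus, $e^{-2.3\Lambda}\le r_0^{-2}\sH\le e^{-1.9\Lambda}$ on these intervals. The errors in \eqref{eq-freq} and \eqref{eq-jump} which are cubic in $\eta$ are then at most $e^{-\Lambda/2}\sH$. By the first two formulas in \eqref{eq-freq}, the negative variation of $\log\sH$ on the union of these intervals is at most $1$, jumps included. Its total variation is therefore at most $\Lambda$.

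There are about $\Lambda^2$ intervals. So we can find ten consecutive ones on which the total variation is at most $1/10$. In the lowest of them, we choose $s_*$ with $\mathsf N(s_*)\le1/(2\delta)$.

We now decrease $s$ from $s_*$. We claim that $\mathsf N\le1/\delta$ and \eqref{eq-control} persist. Suppose that we have reached $s\in I_j$, and that \eqref{eq-control} holds for all smaller indices. The jumps of $\log\sH$ met so far are tiny, so $\sH(s')\le C\sH(s)$ for $s\le s'\le s+7\delta$. By \eqref{eq-control} for $j-5$,
$$r_j^2\eta_{j-2}^2\le M\sH(s).$$
The cubic errors in \eqref{eq-freq} and \eqref{eq-jump} are thus at most $M\bar\eta_j\sH$. Moreover, $\sH^+\le C\sH$ and $\sP\le M\omega(\bar\eta_j)\sH$. By \eqref{eq-freq} and $\sJ^2\le\sH\sA$,
$$\Big(\frac\sJ\sH\Big)'\ge-\frac{Cr_j}\delta-M\omega(\bar\eta_j),\qquad\Big|\mathsf N-\frac\sJ\sH\Big|\le Cr_j+M\bar\eta_j.$$
The jumps of $\log\sH$ and $\mathsf N$ at the lower end of $I_j$ are at most $M\bar\eta_j$. Once we have crossed $I_j$, \eqref{eq-control} for $j-4$ bounds the last term in \eqref{eq-sup2} by $M\bar\eta_j^2\inf_{I_j}\sH$. This gives \eqref{eq-control} for $j$.

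Summing over the intervals, we get, for $s'\le s\le s_*$ and $s\in I_j$,
\begin{equation}\label{eq-monotone}
\mathsf N(s')\le\mathsf N(s)+\sum_{i\ge j}\big(Cr_i+M\omega(\bar\eta_i)\big).
\end{equation}
The whole series is at most $Cr_0/\delta+M\exp(-\Lambda^c/2)\le1/(4\delta)$. Hence, $\mathsf N$ never exceeds $3/(4\delta)$, and the claim follows.

We now fix $r_0$, and allow constants to depend on it. By \eqref{eq-monotone} and the lower bound for $\sJ$, the function $\mathsf N$ has a limit $N\ge0$ as $s\to-\infty$. In particular,
\begin{equation}\label{eq-growth}
\sH(\log r)=r^{2N+o(1)}.
\end{equation}

{\it Step 4. The blow-ups.} Let $\rho_i\to0$ and $h_i=\sH(\log\rho_i)^{1/2}$. Choose $j=j(i)$ such that $r_j/\rho_i\to\infty$ sufficiently slowly. We use $\Sigma_j$ as the reference surface and dilate by $1/\rho_i$. By \eqref{eq-steps} and \eqref{eq-control}, the subsequent reference surfaces, down to any fixed scale, are within $o(h_i)t$ of it. By \eqref{eq-control} and Lemma \ref{lemma-Morrey}, on each bounded set,
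\begin{equation}\label{eq-blow}
|y|\le Ch_it^2,\qquad\Sigma_j\text{ is }o(h_i)\text{-centered}.
\end{equation}

Use the coordinates $(\sigma,\vartheta)\in\R\times(0,\pi)$, where $z=e^{\sigma}(\cos\vartheta,\sin\vartheta)$, and the corresponding orthonormal frame. The limiting metric is $(d\sigma^2+d\vartheta^2)/\sin^2\vartheta$. Project the measures $|y|^2|\nabla\sigma|^2\mu$, $|\nabla\sigma|F\mu$, $A\mu$, and $P$ to the base, and divide them by $h_i^2$. Along a subsequence, they converge to measures $\mathbf h$, $\mathbf F$, $\mathbf A$, and $\mathbf P$. By \eqref{eq-blow}, no mass is lost at $\{t=0\}$. The limit of \eqref{eq-CS} holds, and $\mathbf P\le0$ by Corollary \ref{cor-signed}.

The normalized limits of the functions in \eqref{eq-freq} satisfy $\sH=e^{2Ns}$, $\sJ=N\sH$, and $\sJ'=2\sA-2\sP$. Hence,
$$(\sA-2N\sJ+N^2\sH)-\sP=0.$$
Both terms are integrals of nonnegative measures, so both vanish. With \eqref{eq-CS}, we get
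$$\mathbf P=0,\qquad\mathbf F_\sigma=N\mathbf h,\qquad\mathbf A_{\sigma\sigma}=N\mathbf F_\sigma,\qquad\mathbf A_{\sigma\vartheta}=N\mathbf F_\vartheta.$$
Set $v=2/\sin^2\vartheta$. In the flat coordinates $(\sigma,\vartheta)$, the limits of \eqref{eq-V3}, \eqref{eq-V2}, and \eqref{eq-V1} are
$$D\mathbf h=2\mathbf F,\qquad\Div\mathbf F=\tr\mathbf A+v\mathbf h,\qquad\Div\Big(\frac{\tr\mathbf A+v\mathbf h}2I-\mathbf A\Big)=\frac12\mathbf hDv.$$
By the first two equations, $\mathbf h=e^{2N\sigma}h(\vartheta)$ and $\mathbf A_{\vartheta\vartheta}=e^{2N\sigma}\alpha(\vartheta)$. The second equation and the $\vartheta$-component of the third become
$$\tfrac12h''=\alpha+(v-N^2)h,\qquad\alpha'=(v-N^2)h'.$$
The solutions of this linear system form a three-dimensional space. It is spanned by the pairs $(h,\alpha)=(f_1f_2,f_1'f_2')$, where $f_1$ and $f_2$ solve
$$f''=(v-N^2)f.$$

The indicial roots of this equation at $0$ and at $\pi$ are $2$ and $-1$. By \eqref{eq-blow}, $0\le h\le C\sin^4\vartheta$, and $h\not\equiv0$. Therefore, $h=f^2$ for a nonzero solution $f$ which vanishes to order exactly $2$ at both ends. In particular,
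\begin{equation}\label{eq-nondeg}
\mathbf h\ge ct^4\quad\text{near the points }z=(\pm1,0).
\end{equation}
Write $f=\sin^2\vartheta\,\mathsf p(\cos\vartheta)$. Then, $\mathsf p$ is a bounded solution on $(-1,1)$ of the Gegenbauer equation
$$(1-x^2)\mathsf p''-5x\mathsf p'+(N^2-4)\mathsf p=0.$$
Hence, $N^2-4=n(n+4)$ for an integer $n\ge0$, and $N=n+2$.

{\it Step 5. The conclusion.} Suppose that $V$ does not split at boundary points $x_i\to0$, with $x_i\ne0$. Take $\rho_i=|x_i|$ in Step 4. Apply Theorem \ref{thrm-split} at $x_i$, with $r=\rho_i$ and $\eta=Ch_i$. The limit measure is supported at one point $a_i$. For a small fixed $\lambda$ and $p_i=(x_i,\lambda\rho_i)$, \eqref{eq-nu} gives
$$\int|a-a_i|\,d\nu_{p_i}\le C|\log\lambda|^{-2}.$$
By the centering in \eqref{eq-blow}, $\int a\,d\nu_{p_i}\to0$. So $\limsup|a_i|\le C|\log\lambda|^{-2}$. Since $a$ is bounded,
$$\limsup_{i\to\infty}\int|a|^2d\nu_{p_i}\le C|\log\lambda|^{-2}.$$
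By \eqref{eq-nondeg}, the left-hand side has a positive lower bound independent of $\lambda$. This is a contradiction for small $\lambda$.

It remains to prove \eqref{eq-order}. By \eqref{eq-growth}, it suffices to bound the supremum in \eqref{eq-order} from below by $c\sH(\log r)^{1/2}$. Suppose that, for minimal graphs $\Sigma$ as in the statement, this supremum is $o(h_i)$ along a sequence $r=\rho_i$. In the blow-up, consider the disc $\DD_2(p)$ with $p=(0,1/20)$. Over this disc, $\Sigma$ is the normal graph over $\Sigma_j$ of a field $\psi$ with small slope.

Every subdisc of radius $Ch_i$ carries $Q\ge1$ sheets. Hence, $|\psi|\le Ch_i$. Both surfaces are minimal, so $\|\psi\|_{C^1(\DD_1(p))}\le Ch_i$. On $\spt V$, we have $y=\psi+o(h_i)$. By \eqref{eq-blow},
$$\int\phi_p|y|^2d\mu=\int\langle y,\phi_p\psi\rangle\,d\mu+o(h_i^2)=o(h_i^2).$$
This is impossible, since $h=f^2$ has only isolated zeros. Finally, by \eqref{eq-control} and \eqref{eq-growth}, the surfaces $\Sigma_j$ with $2r\le r_j\le4r$ give equality in \eqref{eq-order}.
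\end{proof}

\section{The Boundary Regularity}\label{sec-Regularity}

We now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thrm-UC}]
The bound $\dist(\cdot,\Sigma_*)\le Ct^2$ follows from Lemma \ref{lemma-Morrey}. The remaining assertions are contained in Theorem \ref{thrm-isolated}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm-Main}]
The multiplicity exists and is locally constant by Lemma \ref{lemma-mult}. Let $\mathcal S$ be the singular set, which is closed by definition, and let $\mathcal S^{(i)}$ be its $i$-th derived set. If $Q=0$, then $V$ vanishes near $\Gamma$. If $Q=1$, then $V$ splits nowhere. So the first alternative of Theorem \ref{thrm-isolated} holds at every point, and $\mathcal S=\emptyset$.

Let $Q\ge2$, and assume the theorem for smaller multiplicities. Near a point where $V$ splits, it is a sum of two stationary varifolds with disjoint supports. Each satisfies \eqref{eq-bdry} and has multiplicity at most $Q-1$. A point which is regular for both is regular for $V$. By the induction hypothesis, $\mathcal S^{(Q-2)}$ contains no point where $V$ splits.

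By Theorem \ref{thrm-isolated}, $V$ splits at all points of a punctured neighborhood of any singular point. Hence, $\mathcal S^{(Q-2)}$ has no accumulation point, and $\mathcal S^{(Q-1)}=\emptyset$. Thus, $\mathcal S$ is a finite union of discrete sets, and is countable.
\end{proof}

We end with two remarks.

\begin{remark}\label{remark-example}
Singular points occur even if $\Gamma$ is a line and $Q=2$. Take $k=1$ and $\varphi=0$. Since $\mathcal L_0(xt^3)=0$, we have $\mathcal M(\epsilon xt^3)=O(\epsilon^3)$ on bounded sets. Apply Lemma \ref{lemma-correct} with cutoffs which are even in $x$. We obtain a solution $w=\epsilon xt^3+O(\epsilon^3)$ of \eqref{eq-graph} in $G_1$ which is odd in $x$. Its graph and the half-plane $\{u=0\}$ are distinct, and both contain the $t$-axis. The origin is a singular point of their sum.
\end{remark}

\begin{remark}\label{remark-dimension}
The dimension enters mainly through Lemma \ref{lemma-height}. A two-dimensional neck across a gap $b$ carries a tilt energy of order at least $b^2/|\log b|$, and this is ruled out by \eqref{eq-Morrey}. In dimension $n\ge3$, a catenoidal neck carries an energy of order only $b^n$. An estimate of the form \eqref{eq-Morrey} would then not separate the sheets.
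\end{remark}

\end{document}
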